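# Global control of chaos in diluted networks with continuous neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow equations of diluted networks with continuous nonmonotonic neurons and fixed synapses are studied under noise whose variance is an arbitrary periodic function of time. In an explicit parameter region, which contains the chaotic network of Caroppo *et al.*, the overlap is proved to vanish from every initial state if and only if a single multiplier satisfies $\Lambda\le1$. For $\Lambda$ in an interval above 1, every state with nonzero overlap converges, up to sign, to one orbit with the period of the stimulus. For pulses of long period the critical variance is found asymptotically, and global control is proved on a window whose relative width tends to 17%.

## I. Introduction

External inputs can make a chaotic neural network regular. For random asymmetric synapses [1], dynamical mean-field theory locates the suppression of microscopic chaos by noise [2,3] and by periodic signals [4,5]. Independent noise can also simplify the collective motion of coupled maps [6,7]. Proofs valid for all initial states usually require weak coupling, so that the dynamics is a contraction [8,9]. A global bifurcation analysis is known for a special family of autonomous coupled maps [10].

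In diluted networks with a nonmonotonic transfer function the order parameters themselves can be chaotic [11,12]. Caroppo, Mannarelli, Nardulli and Stramaglia [13] found numerically that noise with periodic variance controls this chaos. For pulses of period 2, 3 and 4 they observed a window of motion with the period of the stimulus, ending in a continuous transition to zero overlap. They also observed locking to long rectangular pulses. We know of no proof of these findings, and of no result on other attractors or on the growth of the threshold with the period.

Here we prove this scenario for every period and every waveform, and show that it is global: the controlled orbit attracts all states with positive overlap, and there is no hysteresis. We then determine the threshold for long periods, together with a wide window of control. We also show that the scenario fails for some networks.

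The model is that of [13] with fixed synapses. Each of $N$ neurons has $K$ random inputs, with couplings of mean $J>0$ and mean square $W$. The update is $S_i(t+1)=f(h_i(t)/\theta)$, where $h_i$ is $\sum_jJ_{ij}S_j$ plus independent centered Gaussian noise of variance $I(t)$, and

$$f(h)=h\,\psi(|h|),\qquad \psi(h)=\begin{cases}1&0\le h\le1,\\ 1/h&1<h\le2,\\ 0&h>2.\end{cases}\tag{1}$$

Let $F(\mu,v)$ and $R(\mu,v)$ be the means of $f(h)$ and $f^2(h)$ for Gaussian $h$ with mean $\mu$ and variance $v$. Put

$$g=KJ/\theta,\qquad \gamma=KW/\theta^2,\qquad \kappa=J^2/W,\qquad \eta_t=I(t)/\theta^2 .$$

The flow equations of [13] for the overlap $m$ and the activity $q$ are

$$m_{t+1}=F(\mu_t,v_t),\qquad q_{t+1}=R(\mu_t,v_t),\tag{2}$$

$$\mu_t=gm_t,\qquad v_t=\gamma(q_t-\kappa m_t^2)+\eta_t=\gamma q_t+\eta_t-\mu_t^2/K.\tag{3}$$

All our results concern these equations. Initial states satisfy $m^2\le q\le1$ and $q>0$. The equations are symmetric under $m\to-m$ and preserve the sign of $m$, so we take $m\ge0$.

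Except in the final example we assume

$$g\ge4,\qquad \gamma\le 3/2,\qquad \kappa\le0.72 .\tag{4}$$

The chaotic network of [13] has $K=15$, $J=0.8$, $W=0.9$, $\theta=3$. It satisfies (4), with $g=4$, $\gamma=3/2$, $\kappa=32/45$. Since $K=g^2/(\kappa\gamma)$ is an integer, (4) implies

$$K\ge15,\qquad \mu_t\le g<K/3,\qquad \frac{12}{5}\,\frac g\gamma\le0.432K\le\frac{K-2}2 .\tag{5}$$

Section II treats the motion at $m=0$. In Section III we show that its linearization bounds every trajectory. Section IV contains the control theorems, and Section V the conclusions.

## II. Dynamics at zero overlap

Write $r=\mu/v$, $u=\mu^2/v$, $\operatorname{shc}x=\sinh x/x$ and $\mathcal L(x)=\coth x-1/x$. The Langevin function $\mathcal L$ is increasing and concave for $x\ge0$, with $\mathcal L(x)\sim x/3$ at zero. Let $\varphi_v$ be the centered Gaussian density of variance $v$.

Let $X_n$ be the length of an $n$-dimensional Gaussian vector with mean of length $\mu$ and independent components of variance $v$. For $n=3,5$ the standard noncentral chi densities are

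$$\rho_3(h)=\frac{2h^2}{v}\varphi_v(h)e^{-u/2}\operatorname{shc}(rh),\qquad \mu\rho_5(h)=h\mathcal L(rh)\rho_3(h).\tag{6}$$

Define $G(v)=F_\mu(0,v)$ and $Q(v)=R(0,v)$, where subscripts $\mu,v$ denote derivatives. Let $\langle\cdot\rangle_A$ and $\langle\cdot\rangle_B$ be averages on $[0,2]$ with weights $\psi^2h^2\varphi_v$ and $\psi h^2\varphi_v$. Folding the Gaussian integrals onto $h>0$ gives

$$F=\mu\,\mathbb E\psi(X_3)=\mu Ge^{-u/2}\langle\operatorname{shc}rh\rangle_B,\qquad R=Qe^{-u/2}\langle\cosh rh\rangle_A .\tag{7}$$

At $\mu=0$ we have $G=\mathbb E\psi(X_3)$ and $Q=v\,\mathbb E\psi^2(X_3)$.

We shall use the likelihood-ratio rule: multiplying a weight by an increasing function cannot lower the average of an increasing function. It shows that

$$a(v):=vG/Q=1/\langle\psi\rangle_B\ge1$$

is nondecreasing. The normalized weight $A$ is $a\psi$ times the normalized weight $B$.

Set $e_G=-vG'/G$ and $e_Q=vQ'/Q$. The function $G$ decreases, while $v^{3/2}G$, $v^{1/2}Q$ and $a$ increase. Hence

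$$0<e_G<3/2,\qquad e_Q>-1/2,\qquad e_G+e_Q\le1 .\tag{8}$$

Moreover,

$$v^{3/2}G(v)\uparrow M:=\frac{11}{3\sqrt{2\pi}}\qquad(v\to\infty).\tag{9}$$

**Lemma 1.** *We have $Q<0.495$. The functions $G$ and $H:=G^7/Q^6$ are strictly decreasing. If $Z$ is $G^7$ or $H$, then for $w>0$, $0<\bar w\le0.7425$ and $\eta\ge0$,*

$$Z(w+\eta)\le\max(1,\bar w/w)^6\,Z(\bar w+\eta).\tag{10}$$

*Proof.* As functions of $\ln v$, both $G$ and $U:=Q/v$ are convolutions of log-concave functions. Indeed $\psi(e^x)$, its square, and the density of the logarithm of a central chi variable are log-concave. Convolution preserves log-concavity [14], so $e_G$ is nondecreasing and $e_Q$ is nonincreasing.

With $s=v^{-1/2}$, $\varphi=\varphi_1$ and $T(s)=\int_s^\infty\varphi$, we have

$$G=1-2T(s)-2s\varphi(2s),\qquad U=1-2T(s)-2s\varphi(s)+2s^2[T(s)-T(2s)],$$

$$G_s=2\varphi(s)+(8s^2-2)\varphi(2s),\qquad U_s=4s[T(s)-T(2s)]+4s^2\varphi(2s).$$

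Thus $e_G=sG_s/2G$ and $1-e_Q=sU_s/2U$. Put $\nu=G_s/U_s$. Standard values of the normal distribution give, to within $0.001$:

| $v$ | $G$ | $Q$ | $e_G$ | $e_Q$ | $a$ | $\nu$ |
|---|---|---|---|---|---|---|
| 1/2 | 0.822 | 0.366 | 0.340 | 0.527 | 1.122 | 0.808 |
| 5/7 | 0.706 | 0.429 | 0.519 | 0.356 | 1.175 | 0.948 |
| 5/6 | 0.647 | 0.451 | 0.603 | 0.281 | 1.197 | 1.004 |
| 1 | 0.575 | 0.471 | 0.703 | 0.193 | 1.221 | 1.064 |
| 3/2 | 0.414 | 0.490 | 0.909 | 0.014 | 1.267 | 1.168 |
| 2 | 0.313 | 0.484 | 1.034 | −0.094 | 1.292 | 1.221 |

The maximum of $Q$ lies in $[3/2,2]$ and is at most $0.491(4/3)^{0.015}<0.495$. The exponent $e_H:=-vH'/H=7e_G+6e_Q$ is positive, because $e_Q>0$ for $v\le3/2$ and $e_G>0.9$ for $v\ge3/2$. By (8), $e_H\le6+e_G<15/2$.

For (10) it suffices that $w^6Z(w+\eta)$ be nondecreasing on $(0,0.7425]$. With $\beta=\min(1,0.7425/v)$, this follows from $7\beta e_G\le6$ and $\beta e_H\le6$.

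On the ranges $v\le1$, $1\le v\le3/2$ and $v\ge3/2$, the product $\beta e_G$ is at most $0.71$, $0.69$ and $0.75$. This proves the first condition. For the second, $\beta e_H\le0.7425\times7.5<6$ if $v\ge1$, and $\beta e_H\le0.891\times6.71<6$ if $5/6\le v\le1$.

It remains to show that $e_H\le6$, equivalently $\nu\le6a/7$, for $v\le5/6$. With $y=1/v$, the inequality $\nu\le c$ reads

$$1+[(4-2c)y-1]e^{-3y/2}\le2c\int_0^{3y/2}e^{-x}(1+2x/y)^{-1/2}dx .$$

For $0<c\le1.05$ and $y\ge6/5$, the left side decreases in $y$ and the right side increases. Each of the first three tabulated values of $\nu$ therefore bounds $\nu$ at all smaller $v$. Since $a$ is nondecreasing, the inequalities

$$0.809<\tfrac67,\qquad 0.949<\tfrac67(1.121),\qquad 1.005<\tfrac67(1.174)$$

settle the intervals $(0,1/2]$, $[1/2,5/7]$ and $[5/7,5/6]$. ∎

Now let $\eta_t\ge0$ have period $p$ and not vanish identically. At $m=0$ the flow is $q_{t+1}=Q(\gamma q_t+\eta_t)$. By (8), its derivative in the variable $\ln q$ has modulus below 1. One period maps $(0,1]$ into a compact subinterval, on which the period map is thus a contraction. So there is a unique $p$-periodic solution $\bar q_t$, and it attracts all others. We define

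$$\bar v_t=\gamma\bar q_t+\eta_t,\qquad \Lambda=\prod_{t=0}^{p-1}gG(\bar v_t).\tag{11}$$

## III. Dynamics at finite overlap

The number $\Lambda$ is the growth factor of an infinitesimal overlap. A finite overlap lowers the present gain, but it can also lower the activity and thereby raise later gains. The next lemma, combined with (10), shows that the first effect prevails.

Put $q^*=q-\kappa m^2$ if $m>\frac{12}5q$, and $q^*=q$ otherwise. Define $R^*$ from $(F,R)$ in the same way.

**Lemma 2.** *Let $0<\mu\le K/3$ and $v>0$. Suppose either that $V=v$, or that $V=v+\mu^2/K$ and $\mu/V\le(K-2)/2$. Then, with $F$ and $R^*$ evaluated at $(\mu,v)$,*

$$F<\mu G(V),\qquad F^7/(R^*)^6<\mu^7H(V).\tag{12}$$

*For $v$ in a compact subset of $(0,\infty)$, both right sides may be multiplied by $e^{-c\mu^2}$, with some $c>0$.*

*Proof of the first inequality.* We have $\psi(h)=\frac12\mathbf 1_{h\le2}+\int_1^2\mathbf 1_{h\le b}\,b^{-2}db$, so it suffices to treat $P_b=\Pr(X_3\le b)$ for $1\le b\le2$. The heat equation and the divergence theorem give

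$$\partial_\mu P_b=-\rho_3(b)\mathcal L(rb),\qquad \partial_vP_b=-\rho_3(b)\,\frac{b-\mu\mathcal L(rb)}{2v}.\tag{13}$$

Thus $F/\mu$ decreases in $\mu$, which settles the case $V=v$. In the other case, follow the path with mean $x\in[0,\mu]$ and variance $v_x=V-x^2/K$. Along it,

$$\frac{dP_b}{dx}=-\rho_3(b)\frac V{v_x}\left[\mathcal L\!\left(\frac{xb}{v_x}\right)-\frac{xb}{KV}\right].\tag{14}$$

Here $xb/V\le K-2$. Since $\mathcal L(K-2)>1-1/(K-2)>(K-2)/K$, concavity gives $\mathcal L(z)>z/K$ on $(0,K-2]$. The bracket is therefore positive.

*Proof of the second inequality.* It follows from the first whenever

$$\frac{R^*}F\ge\frac{Q(V)}{\mu G(V)}=\frac{V}{a(V)\mu}.\tag{15}$$

Note that $V/\mu\le1/r+\mu/K$. We use three regions, which cover all cases.

(i) *The box $\mu\le1/2$, $v\le1/8$.* By (7) and $a\ge1$,

$$R-\frac F{a(v)r}\ge Qe^{-u/2}\left\langle\cosh rh-1-\frac{\operatorname{shc}rh-1}{\psi}\right\rangle_A .$$

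Power series give $\operatorname{shc}x-1\le(\cosh x-\operatorname{shc}x)/2$. Also $\cosh x-\operatorname{shc}x=x\mathcal L(x)\operatorname{shc}x$. Using (6) we obtain

$$R-\frac F{a(v)r}\ge\mu^2\,\mathbb E\,\omega(X_5),\qquad \omega=\tfrac12\psi(3\psi-1).$$

We have

$$\psi\ge\psi^2\ge\omega\ge1-h^4/5 .\tag{16}$$

For the last inequality on $[1,2]$, write $1-\omega=(h-1)(2h+3)/2h^2$, and use $2h+3\le5\sqrt h$ and $(h-1)h^{-11/2}<0.08$.

In the box, $\mathbb EX_5^4=\mu^4+14\mu^2v+35v^2<1.05$, so $\mathbb E\,\omega(X_5)>0.79$. Since $F<\mu$ and $\kappa\le0.72$,

$$\frac{R-\kappa F^2}{F}>\frac1{a(v)r}+0.07\mu>\frac1{a(v)r}+\frac\mu K .$$

This gives (15) for either value of $R^*$.

Outside the box we have $R^*=R$. To see this, note that $R/F\ge\mathbb Ef^2/\mathbb E|f|$. By the likelihood-ratio rule, this ratio increases with $\mu$, and at $\mu=0$ it increases with $v$. At $(0,1/8)$ it is at least $\sqrt{\pi v/2}\,(1-3v^2)>0.42$, by (16). At $\mu=1/2$, $v\le1/8$, it is at least

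$$\mathbb E|f|\ge F\ge\mu\left[1-\tfrac15(\mu^4+10\mu^2v+15v^2)\right]>0.43 .$$

Both bounds exceed $5/12$. In the other regions it therefore suffices to treat $R$.

(ii) *The region $r\ge4$, $\mu\ge1/2$.* The quantity $R/F-1/r$ is the average of $f(h)\coth(rh)-1/r$ with weight $\psi\rho_3$. On $(0,2]$ this function is at least $\chi(h)=\min\{h\mathcal L(rh),3/4\}$, which is nondecreasing.

At fixed $r$, the likelihood-ratio rule bounds the average of $\chi$ from below by its value at $\mu=1/2$, where $v\le1/8$. By (6), that value is at least

$$\tfrac12\,\mathbb E\!\left[\psi(X_5)\min\!\left(1,\frac3{4X_5}\right)\right]\ge\tfrac12\left(1-\tfrac13\mathbb EX_5^2\right)\ge\frac{17}{48}.$$

This exceeds $1/3$, hence also $\mu/K$, and (15) follows.

(iii) *The region $r\le4$.* For $0<y\le4$ put $z=y\coth y\in[1,5]$. Then

$$\ln\operatorname{shc}y=\int_0^y\mathcal L\le z-1\le\tfrac52\ln z .$$

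Since $\cosh y=z\operatorname{shc}y$ and $\operatorname{shc}2y=\cosh^2y/z$, this says that $(\operatorname{shc}2y)^{7/6}\le\cosh^2y$. Take $y=rh/2$. Using $a\psi\ge1/2$ on $[0,2]$, and then Jensen's inequality, we get

$$\langle\cosh rh\rangle_A\ge\langle\cosh^2(rh/2)\rangle_B\ge\langle\operatorname{shc}rh\rangle_B^{7/6}.$$

Now (7), $e_H<15/2$ and $K\ge15$ give

$$F^7/R^6\le\mu^7H(v)e^{-u/2}<\mu^7H(V)(1+u/K)^{15/2}e^{-u/2}\le\mu^7H(V).\tag{17}$$

*The uniform margin.* Let $v$ lie in a compact set. For small $\mu$ we have $r\le4$ and $R^*=R$. Then (14) and (17) give relative margins of order $\mu^2$, because $1/3>1/K$ and $e_H$ stays away from $15/2$. For $\mu$ bounded away from zero, we have proved strict inequalities between continuous functions on finitely many compact sets. ∎

**Proposition.** *Along every trajectory with $m>0$, the quantity*

$$Y_t=m_t\max(1,\bar q_t/q_t^*)^{6/7}$$

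*satisfies*

$$Y_{t+1}<gG(\bar v_t)\,Y_t .\tag{18}$$

*For $v_t$ in a compact subset of $(0,\infty)$, the right side may be multiplied by $e^{-cm_t^2}$.*

*Proof.* Take $V=\gamma q_t^*+\eta_t$. If $m_t>\frac{12}5q_t$, then $V=v_t$. Otherwise $V=v_t+\mu_t^2/K$, and $\mu_t/V\le(K-2)/2$ by (5). Lemma 2 applies in both cases and gives

$$Y_{t+1}^7<(gm_t)^7\max\{G^7(V),\,Q^6(\bar v_t)H(V)\}.$$

By (10), with $\bar w=\gamma\bar q_t<0.7425$, the right side is at most $g^7G^7(\bar v_t)Y_t^7$. The margin is inherited from Lemma 2. ∎

Periodicity was not used here. Inequality (18) holds for any stimulus, and any zero-overlap solution with $0<\bar q_0\le0.495$.

## IV. External stimuli

Chaos is commonly controlled by feedback on a parameter [15] or by pulses proportional to the state [16]. Global stability under proportional feedback is known for classes of one-dimensional maps [17]. Global thresholds set by one multiplier are familiar for order-preserving sublinear systems [18]. The noisy stimulus uses no measurement of the state, and inequality (18) takes the place of order preservation.

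We say that a stimulus *entrains* the network if all trajectories with $m_0>0$ converge to one stable periodic solution, which has positive overlap and the same least period as the stimulus. Trajectories with $m_0<0$ then converge to its mirror image.

**Theorem 1.** *Assume (4) and let $p\ge1$. There is $\delta>0$, depending only on $p$ and the network, such that the following hold for every nonzero $p$-periodic stimulus.*

*(a) If $\Lambda\le1$, then $m_t\to0$ and $q_t-\bar q_t\to0$ from every initial state. The overlap is $O(\Lambda^{t/p})$ if $\Lambda<1$, and $O(t^{-1/2})$ if $\Lambda=1$.*

*(b) If $\Lambda>1$, there is a $p$-periodic solution with $m>0$, and no nonzero overlap tends to zero.*

*(c) If $1<\Lambda<1+\delta$, the stimulus entrains the network. The overlap on the attracting orbit is of exact order $\sqrt{\Lambda-1}$.*

*(d) $\Lambda$ is strictly decreasing in each $\eta_t$. For a waveform of fixed shape and amplitude $I$, the equation $\Lambda=1$ has exactly one solution $I_c$.*

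*Proof.* We have $\Lambda\le g^pG(\max\eta_t)$. If $\max\eta_t\le1/4$, then $\Lambda\ge[4G(1)]^p>2$. The stimuli with $1\le\Lambda\le2$ therefore form a compact set, on which $\max\eta_t>1/4$.

After the largest stimulus value has acted once, $q_t$ and $v_t$ stay in compact subsets of $(0,\infty)$. This holds uniformly over initial states and over that set of stimuli. From then on $Y_t$ is comparable to $m_t$, and $q_{t+1}=Q(\gamma q_t+\eta_t)+O(m_t^2)$. The contraction of Section II gives

$$\limsup|q_t-\bar q_t|\le C\limsup m_t^2 ,\tag{19}$$

and the Proposition gives

$$Y_{t+p}\le\Lambda Y_t\exp(-cY_t^2).\tag{20}$$

(a) For $\Lambda<1$, use (18). For $\Lambda=1$, (20) gives $Y_{t+p}^{-2}\ge Y_t^{-2}+2c$. In both cases (19) gives the convergence of $q_t$.

(b) If $m_t\to0$ with $m_t>0$, then (19) gives $m_{t+p}/m_t\to\Lambda>1$, a contradiction.

For existence, choose the time origin so that $\eta_0>0$, and put $w=\gamma(q-\kappa m^2)$. The period map extends to a self-map $(m,w)\mapsto(m\Phi,\Theta)$ of $[0,1]\times[0,\gamma]$, with $\Phi$ and $\Theta$ continuous. By Brouwer's theorem the map

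$$(m,w)\mapsto\big(\min\{1,\max(0,m+\Phi-1)\},\ \Theta\big)$$

has a fixed point. It cannot have $m=0$, since then $w=\gamma\bar q_0$ and $\Phi=\Lambda>1$. It cannot have $m=1$, where $\Phi<1$. Hence $\Phi=1$, and it is a fixed point of the period map.

(c) By (20), $\limsup Y_t^2\le2\Lambda^2c^{-1}\ln\Lambda$. With (19), this confines every trajectory eventually to a neighborhood of $(0,\bar q_t)$ of size $O(\sqrt{\Lambda-1})$.

Fix a stimulus with $\Lambda=1$. The period map is smooth in the state and the stimulus. At $(0,\bar q_0)$ it has one multiplier equal to 1 and one of modulus below 1. The center manifold theorem [19] then provides a locally invariant curve, of any prescribed finite smoothness in $m$ and in the stimulus. Every orbit that stays nearby approaches an orbit on this curve. The curve can be chosen symmetric, so that $q=\bar q_0+O(m^2)$ on it and the reduced map is

$$m\mapsto m\,[\Lambda-bm^2+O(m^4)].$$

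On the critical curve, $Y=m[1+km^2+o(m^2)]$ for some constant $k$. One period therefore multiplies $Y$ by $1-bm^2+o(m^2)$, and (20) forces $b>0$.

For nearby stimuli with $\Lambda>1$, the reduced map has exactly one small positive fixed point, with $m^2\sim(\Lambda-1)/b$. It attracts all small positive values. Confinement, together with (b), shows that it attracts every trajectory with $m_0>0$. Compactness of the set $\{\Lambda=1\}$ gives a common $\delta$.

For small $\delta$ this orbit has $\mu_t\le1$, so $F_v<0$ by (13). If $m_t$ has period $d$, then (2) forces $v_t$ to have period $d$. The same follows for $q_t$, and by (3) for $\eta_t$. Conversely, by uniqueness the orbit has every period of the stimulus. The least periods agree.

(d) Let $\eta'\ge\eta$ with $\eta'\ne\eta$, and mark its quantities by primes. Let $x_0>0$, $x_{t+1}=gG(\bar v'_t)x_t$, and $Y_t=x_t\max(1,\bar q_t/\bar q'_t)^{6/7}$. Since $G$ and $H$ decrease, (10) gives $Y_{t+1}\le gG(\bar v_t)Y_t$, as in the Proposition. The inequality is strict when $\eta'_t>\eta_t$. As $Y_p=\Lambda'Y_0$, we get $\Lambda'<\Lambda$. Finally, $\Lambda$ is continuous, exceeds 2 at small amplitude, and tends to zero at large amplitude. ∎

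We next consider the pulses of [13], for which $I(t)=I$ at multiples of $p$ and $I(t)=0$ otherwise. Put

$$I_p=\theta^2(Mg^p)^{2/3},\qquad \varepsilon=(1.51\,g^{-1/3})^p .$$

Since $1.51^3<4$, the number $\varepsilon$ is small when either $p$ or $g$ is large.

**Theorem 2.** *Assume (4). Then $I_c<I_p$ for every $p$, and $I_c=I_p[1-O(\varepsilon^2)]$. There is an absolute constant $\varepsilon_0>0$ such that, if $p\ge3$ and $\varepsilon\le\varepsilon_0$, the pulses entrain the network for all*

$$0.83\,I_p\le I<I_c .$$

*Proof.* All implied constants below are absolute. Write $\eta=I/\theta^2$ and $\lambda=Mg^p\eta^{-3/2}=(I_p/I)^{3/2}$.

*The threshold.* By (9), $\Lambda<\lambda$, so $I_c<I_p$. Let $1\le\lambda\le4/3$, a range that contains the stated window. Then $\eta^{-1/2}=O(g^{-p/3})$. Since $Q(v)\le v$ and $Q(v)=O(v^{-1/2})$, we have $\bar v_t=O(1.5^t\eta^{-1/2})$ for $0<t<p$. By (16), $G(v)\ge1-3v^2$. Also $v^{3/2}G=M+O(1/v)$. Hence $\Lambda=\lambda[1-O(\varepsilon^2)]$, which gives the formula for $I_c$.

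*Bounds on an arbitrary trajectory.* Put $D=R-\kappa F^2$. Describe the state at a pulse by $(\mu_0,w)\in(0,g]\times[0,\gamma]$, with $v_0=w+\eta$. One period maps this rectangle into itself; call the image $(\mu_p,w')$.

For $0<t<p$ we have $\mu_t\le g^{t+1}G(\eta)\le x_t:=\frac43\,4^{t+1-p}$. Between pulses, $v_{t+1}\le\frac32(v_t+\mu_t^2)$. Induction gives $v_t\le\frac3{29}x_t^2+O(1.5^t\eta^{-1/2})$. For small $\varepsilon$, therefore,

$$\mu_t\le\tfrac13\ \ (1\le t\le p-2),\qquad \sum_{t=1}^{p-2}v_t\le\tfrac1{80},\qquad \mu_{p-1}\le\tfrac43,\qquad v_{p-1}\le0.19 .\tag{21}$$

We denote tangent vectors by dots and put $\xi=\dot\mu/\mu$. We shall prove contraction in the norm

$$\|(\dot\mu,\dot w)\|=\max\{|\xi|,\ |\dot w|/(0.6\mu^2)\}.\tag{22}$$

With $d_x=\varphi_v(x-\mu)$, $d'_x=\varphi_v'(x-\mu)$ and $P=\Pr(|h|<1)$, the required derivatives are

$$\begin{aligned}F_\mu&=P-d_2-d_{-2},&2F_v&=F_{\mu\mu}=-d_1+d_{-1}+d'_2+d'_{-2},\\ R_\mu&=2\,\mathbb E[h\mathbf 1_{|h|<1}]-d_2+d_{-2},&2R_v&=R_{\mu\mu}=2(P-d_1-d_{-1})+d'_2-d'_{-2}.\end{aligned}\tag{23}$$

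*The pulse.* Since $p\ge3$, we have $u=\mu_0^2/v_0\le(4/(3M))^{2/3}<1$. From (7),

$$\mu F_\mu/F=1-u+O(u/v),\qquad vF_v/F=-\tfrac32+\tfrac u2+O(1/v).$$

Likewise $\mu D_\mu/D=O(u)$ and $vD_v/D=O(1)$. A vector of norm 1 thus becomes one with

$$|\xi_1|\le1-0.1u+O(u/\eta),\qquad |\dot v_1|/v_1=O(u).\tag{24}$$

*The steps $1\le t\le p-2$.* Here $\mu$ is at distance at least $2/3$ from $\pm1$. By (23), each of

$$F_\mu-1,\qquad F_v/\mu,\qquad D_v-1,\qquad D_\mu/\mu-2(1-\kappa)$$

has modulus below $10v^{-3/2}e^{-2/(9v)}<v/50$. For the quotients by $\mu$, apply the mean value theorem to the odd functions $F$, $F_v$ and $R_\mu$. Integrating these bounds, and using (13) and $1-\kappa\ge0.28$, we find

$$1-\frac v{50}\le\frac{\mu F_\mu}F\le1,\qquad -\frac v{40}\le\frac{F_v}F\le0,\qquad \frac{\mu D_\mu/2+vD_v}D\le1+\frac v{10},\tag{25}$$

with $D_\mu,D_v>0$ and $\mu_{t+1}\ge3.99\mu_t$.

By (21) and (25), the quantity $\max(|\xi|,|\dot v|/2v)$ grows by a total factor of at most $1.01$. Moreover $|\dot v_{t+1}|\le1.51|\dot v_t|+3.01\mu_t^2|\xi_t|$, so by induction

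$$|\dot v_t|\le1.51^{t-1}|\dot v_1|+0.21\mu_t^2\max_{1\le s\le t}|\xi_s| .\tag{26}$$

We follow two basis vectors $(\xi_1,\dot v_1)$ up to time $p-1$. For $(1,0)$, the signs in (25) and the bound on $\sum v_t$ give

$$0\le\xi\le1,\qquad 0\le\dot v\le\min(2.02v,\ 0.21\mu^2).\tag{27}$$

For $(0,v_1)$, summing (25) with (26) gives $\max|\xi_t|\le O(\varepsilon)+0.01\max|\xi_t|$. Hence

$$\xi=O(\varepsilon),\qquad \dot v=O(\varepsilon),\qquad |\dot v|\le1.01v .\tag{28}$$

*The last step.* Now $\mu\le4/3$ and $v\le0.19$. At $\mu=4/3$,

$$F\ge1-\mathbb E(1-h)_+-\Pr(h>2)>0.88 .$$

Since $F/\mu$ decreases, $F\ge0.66\mu$ throughout. We shall use the elementary bounds

$$\varphi_v(x)\le\min(0.4/\sqrt v,\ 0.25/|x|),\qquad |\varphi_v'(x)|\le0.47/x^2 .$$

In this range (13) and (23) give $-0.29\le F_\mu\le F/\mu$ and $F_v\le0$. Also $|R_\mu|\le2F$, because $2\mathbb E[h\mathbf 1_{|h|<1}]$ and $d_2-d_{-2}$ both lie in $[0,2F]$.

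For the vector (27) we have $d_1\dot v\le0.261\mu$. Treating $\mu\le1/2$ and $\mu\ge1/2$ separately also gives $d_1\dot v\le0.53\mu^2$. Hence

$$|F_v|\dot v\le0.131\mu+0.53(0.21)\mu^2\le0.44F,$$

$$|R_v|\dot v\le[0.53+0.21(0.25+0.53+0.06)]\mu^2\le1.63F^2 .$$

It follows that $-0.88\le\xi_p\le1$, and that

$$|\dot w'|\le\gamma\,(2\mu F+1.63F^2+2\kappa F^2)\le0.58\mu_p^2 .$$

For the vector (28), both $\xi_p$ and $\dot w'$ are $O(\sqrt\varepsilon)$. When $\mu\ge1/2$ this follows from $|\dot v|/\sqrt v=O(\sqrt\varepsilon)$. When $\mu\le1/2$ it follows from the boundedness of $F_v/\mu$ and $R_v$.

*Contraction.* Multiplying the lower bounds on $F/\mu$ over the period, with $u<1$ and $\lambda\ge1$, gives $\mu_p\ge c\mu_0$ for an absolute $c>0$. We combine the two basis vectors with the coefficients (24). For small $\varepsilon$, the period map multiplies the norm (22) by at most $\max(1-u/20,\,0.98)$.

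If $I<I_c$, Theorem 1(b) supplies a fixed point in the rectangle. Join it to any other point by a path of finite length in the norm (22). The images of this path never get longer, so $\mu$, and hence $u$, stays bounded away from zero on them. Their lengths therefore decrease geometrically. On the limiting orbit $\mu_1<\dots<\mu_p$, so its least period is $p$. ∎

Finally we show that some restriction on the network is necessary. Keep $J=0.8$, $W=0.9$, $\theta=3$ and let $K\to\infty$, so that only the condition on $\gamma$ in (4) fails. Put $\ell^3=8\gamma/(3\sqrt{2\pi})$, and rescale by $\mu=\ell x$, $v=\ell^2y$, $\eta=\ell^2j$. By (7), the flow converges with its derivatives, on compact subsets of $y>0$, to

$$\frac{x_{t+1}}{x_t}=\alpha\,y_t^{-3/2}e^{-x_t^2/2y_t},\qquad y_{t+1}=y_t^{-1/2}e^{-x_t^2/2y_t}+j_{t+1},\qquad \alpha=\frac{11}3 .$$

Take pulses of height $j$ and period 2, and put $u=x_0^2/y_0$. The conditions for a periodic orbit with $x\ne0$ are

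$$\tfrac34\ln y_0=2\ln\alpha+\tfrac u4-\tfrac12\alpha^2u\,y_0^{-3/2}e^{-u/2},\qquad j=(1-\alpha^{-2})y_0 .$$

For small $u$ their solution is $\ln(j/j_c)=\frac13(1-2\alpha^{-2})u+O(u^2)$, where $j_c=(1-\alpha^{-2})\alpha^{8/3}$. Since $\alpha^2>2$, these orbits have $j>j_c$.

On the other hand, $\Lambda=\alpha^2\bar y^{-3/4}$ with $\bar y-\bar y^{1/4}=j$, so $\Lambda<1$ for $j>j_c$. At fixed small $u>0$ the solution $(y_0,j)$ is nondegenerate, and it persists for large $K$ by the implicit function theorem. For these networks an orbit with nonzero overlap coexists with the stable zero-overlap orbit, and Theorem 1(a) fails.

## V. Conclusions

In the region (4), the control mechanism observed in [13] works for every period and every waveform of the noise variance. A scalar recursion determines its exact threshold. The transition is continuous, with exponent $1/2$, and in an interval of amplitudes below it the controlled orbit and its mirror image attract all states with nonzero overlap. For pulses the critical variance grows as $(KJ/\theta)^{2p/3}$. Global control extends down to $0.83I_p$ for all sufficiently long periods, and for every $p\ge3$ when the gain is sufficiently large.

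We have not evaluated $\delta$ or $\varepsilon_0$. In particular, for the short periods plotted in [13] we obtain a window of global control but not its width. The results concern the Gaussian flow equations. They do not address the non-Gaussian corrections at finite connectivity [20] or the microscopic chaos found in [12].

## References

[1] H. Sompolinsky, A. Crisanti, H. J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).

[2] L. Molgedey, J. Schuchhardt, H. G. Schuster, Phys. Rev. Lett. **69**, 3717 (1992).

[3] J. Schuecker, S. Goedeke, M. Helias, Phys. Rev. X **8**, 041029 (2018).

[4] K. Rajan, L. F. Abbott, H. Sompolinsky, Phys. Rev. E **82**, 011903 (2010).

[5] R. Engelken *et al.*, *Input correlations impede suppression of chaos and learning in balanced rate networks*, arXiv:2201.09916.

[6] T. Shibata, T. Chawanya, K. Kaneko, Phys. Rev. Lett. **82**, 4424 (1999).

[7] S. De Monte, F. d'Ovidio, H. Chaté, E. Mosekilde, Phys. Rev. Lett. **92**, 254101 (2004).

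[8] S. Galatolo, *Self consistent transfer operators*, arXiv:2105.12388.

[9] M. V. Bolelli, D. Prandi, *Neural field equations with time-periodic external inputs and some applications to visual processing*, arXiv:2407.17294.

[10] J.-B. Bardet, G. Keller, R. Zweimüller, *Stochastically stable globally coupled maps with bistable thermodynamic limit*, arXiv:0812.4040.

[11] D. Bollé, B. Vinck, Physica A **223**, 293 (1996).

[12] D. Caroppo, M. Mannarelli, G. Nardulli, S. Stramaglia, Phys. Rev. E **60**, 2186 (1999).

[13] D. Caroppo, M. Mannarelli, G. Nardulli, S. Stramaglia, *Controlling chaos in diluted networks with continuous neurons*, arXiv:cond-mat/0007310.

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[15] E. Ott, C. Grebogi, J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[16] M. A. Matías, J. Güémez, Phys. Rev. Lett. **72**, 1455 (1994).

[17] E. Liz, Phys. Lett. A **374**, 725 (2010).

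[18] X.-Q. Zhao, *Dynamical Systems in Population Biology* (Springer, 2003).

[19] J. Carr, *Applications of Centre Manifold Theory* (Springer, 1981).

[20] F. L. Metz, Phys. Rev. Lett. **134**, 037401 (2025).
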